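\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Theorem \ref{main}}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Higher Kazhdan projections, expanders and the coarse Baum-Connes conjecture beyond exact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Nowak and Pooya proved that, for an exact group, a spectral gap along a residual chain and surjectivity of the coarse assembly map force Betti numbers and $\ell_2$-Betti numbers to agree far enough along the chain. We replace exactness by a much weaker condition, and show that it is precisely the condition under which every non-compact ghost projection obstructs surjectivity. For torsion-free groups we obtain the equality along the whole chain, and for the group itself. For an arbitrary group, we show that a failure of the equality forces the box space to weakly contain an expander.
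\end{abstract}

A gap in the spectrum of a cohomological Laplacian produces a projection in a matrix algebra over a group $C^*$-algebra. These higher Kazhdan projections were introduced by Li, Nowak and Pooya \cite{LNP}, who used them to carry the obstruction to the coarse Baum-Connes conjecture found in \cite{Hig,HLS} to higher degrees. Their main result \cite[Theorem 2]{LNP} is about an exact group $G$ of type $F_{n+1}$ and a box space $Y=\coprod G/N_i$. If the Laplacian $\Delta_n$ has a uniform spectral gap over the quotients and the coarse assembly map of $Y$ is surjective, then $\beta^n_{(2)}(N_i)=\beta^n(N_i)$ for all but finitely many $i$. Exactness is used to lift operators from $Y$ to $G$, as in \cite{WY}.

The aim of this paper is to prove a stronger conclusion under a weaker hypothesis, by an argument in which no operator is lifted.

To state the hypothesis, let $\mu$ be a finitely supported probability measure on a metric space $X$, and write $\|\mu\|_\infty$ for its largest atom. The \emph{spread} $\spr(\mu)$ is the supremum of the variances $\Var_\mu(\xi)$ of $1$-Lipschitz maps $\xi$ from $X$ to a Hilbert space. For instance, the uniform measures on an expander have bounded spread. For $K\ge1$, a \emph{$K$-chain of depth $\delta$} is a sequence $\mu_0,\dots,\mu_m$ of measures of spread at most $K$ such that $\mu_0$ is a point mass, $\|\mu_m\|_\infty\le\delta$, and consecutive measures overlap:
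$$\sum_x\min\{\mu_{j-1}(x),\mu_j(x)\}\ge 1/K .$$
A finitely generated group \emph{has expander chains} if for some $K$ it contains $K$-chains of arbitrarily small depth.

Such a group must weakly contain an expander, so it is not exact and does not coarsely embed into Hilbert space. The converse fails: sufficiently sparse small cancellation groups have no expander chains, even when they contain expanders. There are also residually finite non-exact groups without expander chains (Section \ref{examples}).

Throughout, $N_1\supseteq N_2\supseteq\cdots$ are finite index normal subgroups of $G$ with trivial intersection, and $Y=\coprod G/N_i$. The algebra $C^*_\NN(G)$ is the completion of $\CC G$ in the regular representation together with the representations on the $\ell_2(G/N_i)$.

\begin{theorem}\label{main}
Let $G$ be a residually finite group of type $F_{n+1}$ without expander chains. Assume that $\Delta_n$ has a spectral gap in $\MM_{k_n}(C^*_\NN(G))$ and that the coarse assembly map $KX_0(Y)\to K_0(C^*(Y))$ is rationally surjective.
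\begin{enumerate}
\item[(a)] There is a finite set $F\subseteq G$ of non-trivial torsion elements such that
$$\beta^n_{(2)}(H)=\beta^n(H)$$
for every subgroup $H$ that contains some $N_i$ and contains no conjugate of an element of $F$. In particular this holds for all but finitely many $N_i$.
\item[(b)] If $G$ is torsion-free, then $\beta^n_{(2)}(G)=\beta^n(G)$, and for every $i$ the $\CC[G/N_i]$-module $H^n(N_i,\CC)$ is free of this rank.
\end{enumerate}
\end{theorem}

These conclusions go beyond \cite{LNP} for exact groups as well. By (b), in the torsion-free case a gap already contradicts the conjecture when the two Betti numbers of $G$ itself differ. Finite groups show that torsion has to be excluded in (a).

Theorem \ref{main} combines two results. The first involves no assembly map and puts no geometric condition on $G$.

\begin{theorem}\label{noexp}
Let $G$ be a residually finite group of type $F_{n+1}$ and assume that $\Delta_n$ has a spectral gap in $\MM_{k_n}(C^*_\NN(G))$. If $Y$ does not weakly contain an expander, then (a) and (b) hold.
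\end{theorem}

It is suggested in \cite{LNP} that their theorem offers new strategies against the coarse Baum-Connes conjecture, in connection with the search for counterexamples without expanders. Theorem \ref{noexp} shows that every counterexample found in this way weakly contains an expander. The second result shows that our hypothesis is optimal for arguments with ghost projections.

\begin{theorem}\label{ghost}
A finitely generated residually finite group $G$ has expander chains if and only if $C^*(Y)$ contains a non-compact ghost projection whose class has a non-zero multiple in the image of the coarse assembly map.
\end{theorem}

Earlier proofs that ghost projections miss this image need one of two inputs. One is operator norm localization on a covering space \cite{Hig,WY}. The other is injectivity of an auxiliary assembly map \cite{HLS,KLVZ,LSZ}. Injectivity with coefficients is known for coarsely embeddable groups \cite{STY} and for lacunary hyperbolic groups \cite{AFS}, but it fails in general \cite{OAI}.

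We do not prove Theorem \ref{main} with no condition on $G$ at all. The remaining case is that of residually finite groups with expander chains, of which we know no example.

Our tool is Clifford multiplication by a Lipschitz map to Hilbert space, as in \cite{HKT,Yu00}. In the absence of a coarse embedding no single map is adequate, so we let the map depend on the vector to which the operator is applied. The resulting equation is nonlinear. We solve it by an Euler class computation, similar to those used for the Seiberg-Witten equations \cite{BF}, and each solution gives a measure of bounded spread.

\tableofcontents

\section{Higher Kazhdan projections and expanders}

\subsection{Kazhdan projections and box spaces}\label{setup}
Fix a finite symmetric generating set $S$ of $G$. In the Cayley graphs of $G$ and of $Y_i=G/N_i$ we join $x$ to $sx$ for $s\in S$, so right translations are isometries. The distance between distinct components $Y_i$, $Y_j$ of $Y$ tends to infinity with $i+j$. Let $\vol(R)$ be the cardinality of an $R$-ball in $G$.

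If $H$ contains some $N_i$, the representation $\lambda_H$ on $\ell_2(G/H)$ extends to $C^*_\NN(G)$. We write $\lambda_i=\lambda_{N_i}$, and $\tau$ for the canonical trace, extended to matrices by summing over the diagonal.

For $G$ of type $F_{n+1}$ the Laplacian $\Delta_n=d_n^*d_n+d_{n-1}d_{n-1}^*$ is a $k_n\times k_n$ matrix over $\CC G$. It has a \emph{spectral gap} if its spectrum lies in $\{0\}\cup[\epsilon,\infty)$ for some $\epsilon>0$. Its spectral projection at $0$ is then the higher Kazhdan projection $p_n\in\MM_{k_n}(C^*_\NN(G))$. By the Hodge isomorphism and Shapiro's lemma (see \cite{LNP}),
\begin{equation}\label{hodge}
\operatorname{im}\lambda_H(p_n)\cong H^n(H,\CC),\qquad [G:H]\,\tau(p_n)=\beta^n_{(2)}(H).
\end{equation}
For $H=N_i$ the isomorphism respects the action of $G/N_i$.

\subsection{The spread of a measure}
All measures are finitely supported probability measures unless stated otherwise. We have
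$$\Var_\mu(\xi)=\tfrac12\sum_{x,y}\mu(x)\mu(y)|\xi(x)-\xi(y)|^2=\min_z\sum_x\mu(x)|\xi(x)-z|^2 .$$
The spread is a Hilbert space version of the spread constant of \cite{ABS}. It does not increase under $1$-Lipschitz maps. Taking $\xi=d(\cdot,A)$ gives
\begin{equation}\label{conc}
\mu(A)\,\mu\{x: d(x,A)\ge r\}\le \spr(\mu)/r^2 .
\end{equation}

A \emph{$(D,h)$-expander} is a finite graph $\Xi$ of degree at most $D$ in which every set $\Omega$ of vertices has at least $h\min\{|\Omega|,|\Omega^c|\}$ boundary edges. By Cheeger's inequality the first positive eigenvalue of its Laplacian is bounded below in terms of $D,h$. Hence the spread of its uniform measure is bounded in terms of $D,h$.

The \emph{distribution} of a map $\Xi\to X$ is the image of the uniform measure. A bounded geometry space $X$ \emph{weakly contains an expander} if, for some $D$ and $h>0$, there are uniformly Lipschitz maps from $(D,h)$-expanders to $X$ whose distributions satisfy $\|\rho_j\|_\infty\to0$; see \cite{AT}. The next lemma is well known, cf.\ \cite{KLVZ}.

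\begin{lemma}\label{proj}
Let $\rho$ be the distribution of an $L$-Lipschitz map from a $(D,h)$-expander $\Xi$ to $X$. Let $P_\rho$ be the projection onto $\sqrt\rho\in\ell_2(X)$. For every integer $r\ge1$, $P_\rho$ is within $\alpha^r$ of an operator of propagation at most $rL$, where $\alpha<1$ depends only on $D,h$.
\end{lemma}
\begin{proof}
Let $J:\ell_2(\operatorname{supp}\rho)\to\ell_2(\Xi)$ be the isometry sending $\delta_x$ to the normalized indicator of the fibre over $x$. It maps $\sqrt\rho$ to a constant function. Use the operator $J^*(1-\Delta_\Xi/2D)^rJ$.
\end{proof}

Conversely, every measure of bounded spread comes from an expander. The proof combines the duality of \cite{SBXD}, a trimming argument as in \cite{KLVZ,LSZ}, and the replacement product \cite{RVW}.

\begin{lemma}\label{extract}
Given $K\ge1$ and $0<\varepsilon\le1/2$, there are $D$ and $h>0$ with the following property. Let $\mu$ be a measure of spread at most $K$ on a finite connected graph $X$. Then there is a $1$-Lipschitz map from a $(D,h)$-expander to $X$ whose distribution satisfies $\rho\ge\mu/4$ on a set $B$ with $\mu(B)\ge1-\varepsilon$. Moreover, for graphs of uniformly bounded degree, $\|\mu\|_\infty\to0$ implies $\|\rho\|_\infty\to0$.
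\end{lemma}
\begin{proof}
We may assume that $X$ has an edge. To each Hilbert space valued map $\xi$ associate the vector $\big(K|\xi(x)-\xi(y)|^2-\Var_\mu(\xi)\big)_{xy}$, indexed by the edges. Taking direct sums shows that these vectors form a convex cone. Since $\spr(\mu)\le K$, the cone misses the open negative orthant. Separating the two sets gives a probability measure $\nu$ on the edges with
$$\Var_\mu(\xi)\le K\sum_{xy}\nu(xy)|\xi(x)-\xi(y)|^2 .$$
In particular $\mu(A)(1-\mu(A))\le K\nu(\partial A)$ for all $A\subseteq X$.

Put $w(x)=\mu(x)+\sum_y\nu(xy)$, so that $w(X)=3$, and let $\kappa=\varepsilon/12K$. Choose $A$ maximal subject to $\mu(A)\le3/4$ and $\nu(\partial A)\le\kappa w(A)$. Then $\mu(A)/4\le3K\kappa$, so $\mu(A)\le\varepsilon$. Let $B=X\setminus A$.

Suppose $B=B_1\sqcup B_2$ with $\mu(B_1)\le\mu(B_2)$. Then $\mu(A\cup B_1)\le3/4$. Writing $E(B_1,B_2)$ for the edges between the two sets, maximality gives
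\begin{equation}\label{cheeger}
\nu(E(B_1,B_2))\ge\kappa\min\{w(B_1),w(B_2)\}.
\end{equation}

Let $M$ be large. Replace each $x\in B$ by a cloud of $\lceil Mw(x)\rceil$ vertices. On each non-empty cloud put a $(D_0,h_0)$-expander, with $D_0,h_0$ absolute constants. For each edge $xy$ in $B$ add $\lfloor M\nu(xy)\rfloor$ edges between the two clouds, using every vertex at most once in total. The resulting graph has degree at most $D_0+1$. Its map to $X$ is $1$-Lipschitz, and $\rho\ge w/4\ge\mu/4$ on $B$ for large $M$.

By \eqref{cheeger}, for large $M$ every union of clouds $\Omega'$ satisfies $|\partial\Omega'|\ge\frac\kappa2\min\{|\Omega'|,|\Omega'^c|\}$. Given any set $\Omega$, let $\Omega'$ be the union of the clouds in which it has a majority, and let $t=|\Omega\triangle\Omega'|$. Then $t\le|\partial\Omega|/h_0$ and $|\partial\Omega'|\le|\partial\Omega|+t$. Hence
$$\min\{|\Omega|,|\Omega^c|\}\le t+\tfrac2\kappa(|\partial\Omega|+t),$$
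which gives $h$.

Finally, $\spr(\rho)$ is bounded in terms of $D,h$. If $\rho(x)\ge\delta$, then by \eqref{conc} a ball around $x$ of radius $r=r(\delta,D,h)$ has $\rho$-measure at least $15/16$. Its $\mu$-measure is at least $\frac12-\frac4{16}$, which bounds $\|\mu\|_\infty$ from below.
\end{proof}

\subsection{Expander chains}
We will use the following cut-off. Let $\xi$ be defined on a ball $B(x,2r)$ of a graph, with $r\ge1$ an integer, and be $1$-Lipschitz along the edges of that ball. Put $\varphi=\min\{1,(2-d(x,\cdot)/r)_+\}$. Then $\xi(x)+\varphi\cdot(\xi-\xi(x))$ is $3$-Lipschitz on the whole graph and equals $\xi$ on $B(x,r)$.

Two groups generated by $S$ \emph{agree up to $R$} if the same words of length at most $R$ are trivial in both.

\begin{lemma}\label{lift}
For $K\ge1$ and $0<\delta<1$ there is $R=R(K,\delta)$ such that the following holds. If $G$ and $G'$ agree up to $R$ and $G'$ has a $K$-chain of depth $\delta$, then $G$ has a $16K$-chain of depth $2\delta$.
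\end{lemma}
\begin{proof}
Stop the chain at the first $m$ with $\|\mu_m\|_\infty\le\delta$. For $j<m$ choose $x_j$ with $\mu_j(x_j)>\delta$. By \eqref{conc} there is $r_0=r_0(K,\delta)$ with $\mu_j(B(x_j,r_0))\ge1-1/4K$ for $j<m$. Put $x_m=x_{m-1}$. The overlap condition gives $\mu_m(B(x_m,r_0))\ge1/2K$. Using \eqref{conc} again, we find an integer $r=r(K,\delta)$ with
$$\mu_j(B(x_j,r))\ge1-1/4K\qquad(0\le j\le m).$$

Let $\mu_j'$ be the normalized restriction of $\mu_j$ to this ball. Consecutive $\mu'_j$ overlap by at least $1/2K$, so $d(x_{j-1},x_j)\le2r$. Take $R=10r$, so that the labelled $4r$-balls of $G$ and $G'$ are identified. Choose $y_j\in G$ with $y_jy_{j-1}^{-1}$ corresponding to $x_jx_{j-1}^{-1}$, and transport $\mu'_j$ to $B(y_j,r)$. Overlaps are preserved. By the cut-off, the transported measures have spread at most $9K(4/3)^2=16K$. The last one has atoms at most $4\delta/3$.
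\end{proof}

\subsection{Examples}\label{examples}
\begin{proposition}\label{class}
\begin{enumerate}
\item[(i)] A group that does not weakly contain an expander has no expander chains.
\item[(ii)] Let $G_1,G_2,\dots$ be groups generated by $S$ without expander chains. There are numbers $R_j$, with $R_j$ depending only on $j$ and $G_j$, such that any group which agrees with $G_j$ up to $R_j$ for all $j$ has no expander chains.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The last measure of a $K$-chain is supported in some ball $B(x,r)$. By the cut-off, its spread in the finite graph $B(x,2r)$ is at most $9K$. Apply Lemma \ref{extract}.

(ii) Choose $\delta_j$ so that $G_j$ has no $16j$-chain of depth $2\delta_j$, and put $R_j=R(j,\delta_j)$. By Lemma \ref{lift} the group has no $j$-chain of depth $\delta_j$, for any $j$.
\end{proof}

Part (i) covers all groups that coarsely embed into Hilbert space, and hence all exact groups \cite{Oz,Yu00}. It also covers the non-embeddable groups of \cite{AT2}.

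Part (ii) applies to Osajda's residually finite non-exact groups \cite{Os18}. These are limits of hyperbolic groups $G_j$, built by adding one graphical relator at each step. The relator covers the next member of a fixed sequence of graphs with girth tending to infinity, and members of the sequence may be skipped. If the later girths are large enough, small cancellation ensures that the limit agrees with $G_j$ up to $R_j$. In the same way, sufficiently sparse versions of the groups in \cite{Os20} contain isometrically embedded expanders but no expander chains.

\section{A nonlinear index argument}

\subsection{Perturbations of the Bott element}
Let $U$ be a finite-dimensional complex Hilbert space and $\Lambda U$ its exterior algebra, graded by parity. Clifford multiplication $\cl(u)=u\wedge\cdot+(u\wedge\cdot)^*$ is real-linear in $u$, odd and self-adjoint, and $\cl(u)^2=|u|^2$.

Let $q=\dim U\ge1$. We use two standard consequences of Bott periodicity \cite{At}. First, $\cl(z):\Lambda^{\rm even}U\to\Lambda^{\rm odd}U$, $z\in U$, defines a generator of $\widetilde K^0(S^{2q})$. Second, the Chern class $c_q$ is injective on this group.

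Let $E=E^+\oplus E^-$ be a finite-dimensional graded Hilbert space. Denote by $V$ and $W$ the even and odd parts of $E\otimes\Lambda U$, and by $S(V)$ the unit sphere of $V$.

\begin{lemma}\label{zero}
Assume $\dim E^+\ne\dim E^-$. Let $\Phi:[0,1]\times U\times S(V)\to W$ be continuous. Assume that $\Phi(\theta,z,\zeta v)=\zeta\Phi(\theta,z,v)$ for $|\zeta|=1$, and that $\Phi(\theta,z,v)-(1\otimes\cl(z))v$ is bounded. Then the zero set of $\Phi$ in $[0,1]\times U\times\mathbb P(V)$ has a connected component meeting both $\theta=0$ and $\theta=1$.
\end{lemma}
\begin{proof}
Put $r=\dim V=\dim W=2^{q-1}\dim E$, so that $r\ge q$. As $|\cl(z)v|=|z|$, we can interpolate linearly between $\Phi$ and $\cl(z)v$ for large $|z|$ without changing the zero set. So assume $\Phi=\cl(z)v$ for $|z|\ge R$, with $R>0$.

On $S^{2q}=U\cup\{\infty\}$ glue the trivial bundle $W$ over $|z|\le R$ to the trivial bundle $V$ over $|z|\ge R$ by $\cl(z)$. The reduced class of the resulting bundle $W'$ is $\pm(\dim E^+-\dim E^-)$ times the Bott generator. Thus $c_q(W')\ne0$.

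For each $\theta$, the map $\Phi$ is a section of $\mathcal E=W'\otimes\mathcal O(1)$ over $M=S^{2q}\times\mathbb P(V)$. For $|z|\ge R$ it is the tautological inclusion $\mathcal O(-1)\subseteq V$. If $\omega$ is the hyperplane class, the Euler class of $\mathcal E$ is
$$c_r(\mathcal E)=\omega^r+c_q(W')\,\omega^{r-q}=c_q(W')\,\omega^{r-q}\ne0 .$$

Suppose that no component of the compact zero set meets both ends. Then this set splits into disjoint closed sets $Z_0$ and $Z_1$, containing the zeros at $\theta=0$ and at $\theta=1$ respectively. Choose a continuous $\varphi$ on $[0,1]\times M$ equal to $-1$ on $Z_0\cup\{\theta=0\}$ and to $1$ on $Z_1\cup\{\theta=1\}$. Then $(\Phi,\varphi)$ is a nowhere vanishing section of $\mathcal E\oplus\mathbb R$. On the boundary it is homotopic to $(0,2\theta-1)$ through nowhere vanishing sections. The relative Euler class of the latter is the suspension of $c_r(\mathcal E)$, which is non-zero. This is a contradiction.
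\end{proof}

\subsection{Local projections}
Let $X$ be a finite metric space and $\HH=\bigoplus_{x\in X}\HH_x$ a Hilbert space, with coordinate projections $1_x$. For $\xi:X\to U$ put $\cl(\xi)=\sum_x1_x\otimes\cl(\xi(x))$. Operators on $\HH$ act on $\HH\otimes\Lambda U$ through the first factor. A unit vector $\Psi\in\HH\otimes\Lambda U$ defines the measure $\mu_\Psi(x)=\|1_x\Psi\|^2$, and for $z\in U$
\begin{equation}\label{var}
\|\cl(z-\xi)\Psi\|^2=\sum_x\mu_\Psi(x)|z-\xi(x)|^2\ge\Var_{\mu_\Psi}(\xi).
\end{equation}
We call a projection $e$ on $\HH$ \emph{$L$-local} if $\|[e,\cl(\xi)]\|\le L$ for all $U$ and all $1$-Lipschitz $\xi:X\to U$. Let $\chi$ be the indicator function of $(1/2,\infty)$.

\begin{lemma}\label{local}
Let $a$ be self-adjoint with spectrum within $1/4$ of $\{0,1\}$. Then $\|[\chi(a),A]\|\le8\|[a,A]\|$ for every bounded $A$. If $a$ has propagation at most $R$ and $R$-balls in $X$ have at most $v$ points, then $\chi(a)$ is $10Rv$-local.
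\end{lemma}
\begin{proof}
Write $\chi(a)$ as the integral of the resolvent over the circle $|w-1|=1/2$. There the resolvent has norm at most $4$, and the first claim follows. The matrix entries of $[a,\cl(\xi)]$ have norm at most $\frac54R$, and each row and column has at most $v$ non-zero entries. The second claim follows by the Schur test.
\end{proof}

\begin{lemma}\label{select}
Let a finite group $C$ act isometrically on $X$. There is a finite-dimensional unitary representation $U$ with $U^C\ne0$ and the following property. For $C$-invariant measures $\mu$ there are equivariant $1$-Lipschitz maps $\xi_\mu:X\to U$, depending continuously on $\mu$, such that
$$\Var_\mu(\xi_\mu)\ge\spr(\mu)-1 .$$
\end{lemma}
\begin{proof}
For $1$-Lipschitz $\xi$ the functions $\mu\mapsto\Var_\mu(\xi)$ are equicontinuous, so $\spr$ is continuous. By compactness, there are finitely many $1$-Lipschitz maps $\xi_j:X\to\CC^X$ such that the open sets $\{\mu:\Var_\mu(\xi_j)>\spr(\mu)-1\}$ cover the space of invariant measures. Let $(\varphi_j)$ be a subordinate partition of unity.

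The map $\xi_j'(x)=|C|^{-1/2}\sum_{g\in C}\delta_g\otimes\xi_j(g^{-1}x)$ to $\ell_2(C)\otimes\CC^X$ is equivariant and $1$-Lipschitz. It has the same variance as $\xi_j$ for invariant $\mu$. Put $\xi_\mu=\bigoplus_j\varphi_j(\mu)^{1/2}\xi'_j$.
\end{proof}

\subsection{A fixed point theorem}
The next statement is of Lefschetz type. An invariant measure of bounded spread plays the role of the fixed point.

\begin{proposition}\label{lefschetz}
Let a finite cyclic group $C=\langle g\rangle$ act isometrically on $X$ and unitarily on $\HH$, with $g\HH_x=\HH_{gx}$. Let $e$ be an $L$-local projection of finite rank commuting with $g$. If $\Tr(ge)\ne0$, then for some $U$ there is a unit vector $\Psi\in e\HH\otimes\Lambda U$ such that $\mu_\Psi$ is $C$-invariant and $\spr(\mu_\Psi)\le L^2+1$.
\end{proposition}
\begin{proof}
Take $U$ and $\xi_\mu$ from Lemma \ref{select}, and write $U=U_0\oplus U_1$ with $U_0=U^C$. The supertrace of $g$ on $e\HH\otimes\Lambda U_1$ is
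$$\Tr(ge)\det(1-g|_{U_1})\ne0 .$$
Hence some eigenspace $E$ of $g$ in this graded space has $\dim E^+\ne\dim E^-$.

Identify $\Lambda U=\Lambda U_0\otimes\Lambda U_1$, so that $\cl(z)$ acts on the first factor for $z\in U_0$. Then $E\otimes\Lambda U_0$ is an eigenspace of $g$ in $e\HH\otimes\Lambda U$. For a unit vector $\Psi$ in it, $\mu=\mu_\Psi$ is invariant and $\cl(z-\xi_\mu)$ commutes with $g$. Therefore
$$\Phi(z,\Psi)=e\cl(z-\xi_{\mu_\Psi})\Psi,\qquad z\in U_0,$$
satisfies the hypotheses of Lemma \ref{zero} for $E$ and $U_0$, with no dependence on $\theta$. It thus has a zero. At this zero
$$\cl(z-\xi_\mu)\Psi=(1-e)\cl(z-\xi_\mu)e\Psi=-(1-e)[\cl(\xi_\mu),e]\Psi$$
has norm at most $L$. By \eqref{var}, $\spr(\mu)-1\le\Var_\mu(\xi_\mu)\le L^2$.
\end{proof}

\subsection{Box spaces without expanders}
We prove Theorem \ref{noexp} for all projections over $C^*_\NN(G)$.

\begin{proposition}\label{rank}
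Let $G$ be finitely generated and assume that $Y$ does not weakly contain an expander. Let $p\in\MM_k(C^*_\NN(G))$ be a projection. There is a finite set $F$ of non-trivial torsion elements of $G$ such that
$$\rank\lambda_H(p)=[G:H]\,\tau(p)$$
whenever $H$ contains some $N_i$ and no conjugate of an element of $F$. If $G$ is torsion-free, then $\operatorname{im}\lambda_i(p)$ is a multiple of the regular representation of $G/N_i$ for every $i$.
\end{proposition}
\begin{proof}
Choose a self-adjoint $a\in\MM_k(\CC G)$ with $\|a-p\|<1/4$. The projection $\chi(a)$ is equivalent to $p$, so we may assume $p=\chi(a)$. By Lemma \ref{local} the projections $\lambda_j(p)$ on $\ell_2(Y_j)^k$ are $L$-local, with $L$ independent of $j$. They commute with the right action of $G/N_j$. Let $\psi_j$ be the character of this action on $\operatorname{im}\lambda_j(p)$.

Put $K=L^2+1$. Since $Y$ contains no expander weakly, Lemma \ref{extract} gives $\delta>0$ such that every measure of spread at most $K$ on any $Y_j$ has an atom of mass at least $\delta$. Put $r=\sqrt K/\delta$. Let $F$ be the set of non-trivial torsion elements of length at most $r$ in $G$. Let $j$ be so large that $N_j$ has no non-trivial element of length at most $3r$.

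Suppose $\psi_j(g)\ne0$. By Proposition \ref{lefschetz} there is a $g$-invariant measure of spread at most $K$ on $Y_j$. It has an atom of mass at least $\delta$ at some $x$, and hence at every $xg^l$. By \eqref{conc}, $d(x,xg^l)\le r$ for all $l$. So the subgroup generated by $xgx^{-1}$ lies in the $r$-ball of $G/N_j$. By the choice of $j$, lifting to the $r$-ball of $G$ is multiplicative on this subgroup. Thus $g$ is trivial or conjugate to the image of an element of $F$.

Now let $H$ be as in the statement, and let $j$ be large enough that also $N_j\subseteq H$. Then $\psi_j$ vanishes on the non-trivial elements of $H/N_j$. The space $\operatorname{im}\lambda_H(p)$ consists of the $H/N_j$-invariant vectors in $\operatorname{im}\lambda_j(p)$, so
$$\rank\lambda_H(p)=\frac{\psi_j(1)}{[H:N_j]}=[G:H]\,\frac{\Tr\lambda_j(p)}{[G:N_j]} .$$
The states $\Tr\lambda_j(\cdot)/[G:N_j]$ converge to $\tau$ on $\CC G$, hence on $C^*_\NN(G)$. Letting $j\to\infty$ proves the formula.

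If $G$ is torsion-free then $F$ is empty, so $\psi_j$ is a multiple of the regular character for large $j$. Taking $N_i/N_j$-invariants gives the claim for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noexp}]
Apply Proposition \ref{rank} to $p_n$ and use \eqref{hodge}. The normal subgroups $N_i$ miss the finite set $F$ for large $i$. In (b), the rank of the free module is the dimension of its invariants, which is $\beta^n(G)$.
\end{proof}

\section{The coarse Baum-Connes conjecture}

\subsection{Roe algebras and ghosts}
The Roe algebra $C^*(Y)$ is the closure of the locally compact, finite propagation operators on $\ell_2(Y;\HH_0)$, where $\HH_0=\ell_2(\mathbb N)$. An element $T$ is a \emph{ghost} if $\|T_{x,y}\|\to0$ as $(x,y)\to\infty$. The ghosts form a closed ideal.

Let $P$ be a non-compact ghost projection. Choose a self-adjoint, locally compact $b$ of finite propagation with $\|b-P\|\le1/8$. Modulo ghosts $b$ has norm at most $1/8$, so $\chi(b)$ is a ghost. It is not compact, because $\|\chi(b)-P\|<1$.

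For large $i$ the operator $b$ restricts to a block $b_i$ over $Y_i$. The projections $e_i=\chi(b_i)$ have finite rank, infinitely many of them are non-zero, and $\varepsilon_i=\max_y\|1_ye_i1_y\|\to0$. For every unit vector $\Psi\in\operatorname{im}e_i\otimes\Lambda U$ we have
\begin{equation}\label{diffuse}
\|\mu_\Psi\|_\infty\le\varepsilon_i .
\end{equation}

\begin{corollary}\label{ghostexp}
The algebra $C^*(Y)$ contains a non-compact ghost projection if and only if $Y$ weakly contains an expander.
\end{corollary}
\begin{proof}
Given $P$, the $e_i$ are uniformly local by Lemma \ref{local}. Proposition \ref{lefschetz} with trivial $C$ and \eqref{diffuse} give measures of bounded spread whose atoms tend to $0$. Apply Lemma \ref{extract}.

The converse is known \cite{KLVZ}. After passing to a subsequence, the expanders map into distinct components $Y_i$. By Lemma \ref{proj}, the sum of the $P_{\rho_j}$, tensored with a rank one projection on $\HH_0$, is a non-compact ghost projection in $C^*(Y)$.
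\end{proof}

\subsection{Ghosts in the image of the assembly map}
We use Yu's description of the assembly map \cite{Yu97,QR}; see also \cite[Chapters 6 and 7]{WYbook}. The Rips complex $P_d(Y)$ consists of the measures on $Y$ whose support has diameter at most $d$. We give it the transportation metric and fix a countable dense subset $Z\supseteq Y$. Its Roe algebra acts on $\ell_2(Z;\HH_0)$, and the inclusion $C^*(Y)\subseteq C^*(P_d(Y))$ induces an isomorphism in $K$-theory.

The localization algebra $C^*_L(P_d(Y))$ is the closure of the bounded, uniformly continuous paths $[1,\infty)\to C^*(P_d(Y))$ whose propagation tends to $0$. One has $KX_0(Y)=\varinjlim_dK_0(C^*_L(P_d(Y)))$, and the assembly map is induced by evaluation at $1$.

\begin{proposition}\label{chain}
Let $P\in C^*(Y)$ be a non-compact ghost projection such that a non-zero multiple of $[P]$ is in the image of the assembly map. Then there is $K$ such that infinitely many $Y_i$ contain $K$-chains, with depths tending to $0$.
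\end{proposition}
\begin{proof}
Since $\MM_k(C^*(Y))\cong C^*(Y)$ by an isomorphism preserving ghosts, we may replace $P$ by $P^{\oplus k}$ and assume that $[P]$ is in the image. Take $b,e_i,\varepsilon_i$ as above.

\emph{Step 1: a path of operators.} For some $d$ and $l$, a preimage of $[P]$ is represented by an $l\times l$ projection over the unitization of $C^*_L(P_d(Y))$, minus its scalar part $Q$. We take $Q$ diagonal. After stabilizing, the value of this projection at $1$ is homotopic to $Q\oplus P$ through projections with scalar part $Q$. Concatenate the two paths and approximate them, piecewise linearly on a compact interval. This gives a norm-continuous path $(a_t)_{t\ge0}$ of self-adjoint operators on $\ell_2(Z;\HH_0)^l$ such that:
\begin{itemize}
\item $a_t-Q$ is locally compact, and the spectrum of $a_t$ is within $1/8$ of $\{0,1\}$;
\item the propagation of $a_t$ is bounded in $t$ and tends to $0$;
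\item $a_0=Q+b$, where $b$ acts on a copy of $\ell_2(Y;\HH_0)$ orthogonal to $\operatorname{im}Q$.
\end{itemize}

Let $\pi:Z\to Y$ send each point to a vertex at which its barycentric coordinate is largest. Through $\pi$ we regard $\ell_2(Z;\HH_0)^l$ as a direct sum over $Y$. Then all $a_t$ have propagation at most some $R$ over $Y$. Put
$$L=10R\vol(R),\qquad v=\vol(d),\qquad K=\max\{(L+1)^2+1,\,2v\}.$$
Fix $i$ with $e_i\ne0$, so large that $P_d(Y_i)$ is a union of components of $P_d(Y)$ and all $a_t$ preserve the summand over $Z_i=Z\cap P_d(Y_i)$. From now on we work in this summand. We will find a $K$-chain of depth $\varepsilon_i$ in $Y_i$.

\emph{Step 2: reduction to finite dimensions.} Let $\eta=(\eta_y)_y:Z_i\to\ell_2(Y_i)$ be the barycentric coordinates, and put $s_1=2v(L+1)$. The $\eta_y$ are uniformly continuous and the propagation of $a_t$ tends to $0$. So there is $t_1$ with
\begin{equation}\label{eta}
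8s_1\sum_{y\in Y_i}\|[a_{t_1},\eta_y]\|\le1 .
\end{equation}

Consider the finite rank projections $\Pi=\bigoplus_{p\in Z_i}\Pi_p\otimes1_l$, where the $\Pi_p$ are projections on $\HH_0$. They commute with $Q$ and with functions on $Z_i$, and they increase to $1$. The $a_t-Q$ with $t\le t_1$ form a compact set of compact operators. Hence we can choose $\Pi\ge e_i$ with
$$\|(a_t-Q)-\Pi(a_t-Q)\Pi\|\le1/8\qquad(t\le t_1).$$
Then $\Pi a_t\Pi$, acting on $\operatorname{im}\Pi$, has spectrum within $1/4$ of $\{0,1\}$. As $e_i\le\Pi$ is a spectral projection of $b_i$, we have $\chi(\Pi a_0\Pi)=\Pi Q+e_i$.

Define a graded space $\HH$ by $\HH^+=\operatorname{im}\Pi$ and $\HH^-=\operatorname{im}\Pi Q$, and put
$$f_t=\chi(\Pi a_t\Pi)\oplus1_{\HH^-}\qquad(0\le t\le t_1).$$
By Lemma \ref{local} these projections are $L$-local over $Y_i$. The graded space $E=\operatorname{im}f_0$ satisfies $\dim E^+-\dim E^-=\rank e_i>0$. Choose a continuous path of even unitaries $u_t$ with $u_0=1$ and $u_tf_0u_t^*=f_t$.

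Let $T$ exchange the two copies of $\operatorname{im}\Pi Q$ in $\HH$ and vanish on their complement. It is odd and self-adjoint, and it commutes with $f_0$ and with functions on $Z_i$. Moreover $T^2=f_0-e_i$.

\emph{Step 3: the nonlinear equation.} Take $U$ and $\xi_\mu$ from Lemma \ref{select} for $Y_i$ and the trivial group. Put $U'=U\oplus\ell_2(Y_i)$, and let $\gamma$ be the grading operator of $\Lambda U'$. As $\theta$ runs through $[0,1]$, let $(\sigma,t,s)$ run through the polygonal path
$$(1,0,0)\to(0,0,0)\to(0,t_1,0)\to(0,t_1,s_1).$$
For $z\in U'$ and an even unit vector $w\in E\otimes\Lambda U'$, put $\Psi=u_tw$. Let $\widetilde\mu$ be the measure it defines on $Z_i$, and let $\mu=\pi_*\widetilde\mu=\mu_\Psi$. Set
$$\zeta=(\xi_\mu\circ\pi)\oplus s\eta,\qquad A=\sigma T\otimes\gamma+\cl(z-\zeta),\qquad\Phi(\theta,z,w)=u_t^*f_tA\Psi .$$
This map satisfies the hypotheses of Lemma \ref{zero}. So there is a connected set of zeros joining $\theta=0$ to $\theta=1$.

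The two summands of $A$ anticommute, so $A^2=\sigma^2T^2+|z-\zeta|^2$. Also $\sigma T$ commutes with $f_t$ along the whole path. At a zero we therefore have $A\Psi=-(1-f_t)[\cl(\zeta),f_t]\Psi$. This vector has norm at most $L+1$, by locality, Lemma \ref{local} and \eqref{eta}. As in \eqref{var},
\begin{equation}\label{bound}
\Var_\mu(\xi_\mu)+s^2\Var_{\widetilde\mu}(\eta)\le(L+1)^2 .
\end{equation}
In particular $\spr(\mu)\le K$ at every zero.

\emph{Step 4: the two ends.} Let $\theta=0$. The projection $T^2\le f_0$ commutes with $A$, and $A$ is invertible on its range. So $f_0A\Psi=0$ implies $T^2\Psi=0$. Thus $\Psi\in\operatorname{im}e_i\otimes\Lambda U'$, and $\|\mu\|_\infty\le\varepsilon_i$ by \eqref{diffuse}.

Let $\theta=1$. By \eqref{bound}, $\Var_{\widetilde\mu}(\eta)\le1/4v^2$. Hence some $p_0\in Z_i$ satisfies $\int|\eta-\eta(p_0)|^2\,d\widetilde\mu\le1/2v^2$. So at least half of $\widetilde\mu$ lies on points $p$ with $|\eta(p)-\eta(p_0)|<1/v$. A simplex has at most $v$ vertices, so the coordinate of $p_0$ at $y_0=\pi(p_0)$ is at least $1/v$. Each such $p$ therefore has a positive coordinate at $y_0$, which gives $d(\pi(p),y_0)\le d$. Thus $\mu(B(y_0,d))\ge1/2$ and $\|\mu\|_\infty\ge1/2v\ge1/K$.

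We have obtained a connected set of measures of spread at most $K$ on $Y_i$. It contains one measure with an atom of mass at least $1/K$, and one with all atoms at most $\varepsilon_i$. By connectedness, the first can be joined to the second within this set by finitely many steps of $\ell_1$-length at most $1$. Such steps overlap by at least $1/2$. Adding a point mass at the beginning gives a $K$-chain of depth $\varepsilon_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ghost}]
Suppose such a ghost projection exists. For every $R$, the groups $G$ and $G/N_i$ agree up to $R$ for large $i$. So Proposition \ref{chain} and Lemma \ref{lift} show that $G$ has expander chains.

Conversely, suppose that $G$ has a $K$-chain of depth $1/j$ for every $j$. Choose $i_1<i_2<\cdots$ so that $G\to Y_{i_j}$ is injective on the supports of the measures in the $j$-th chain. The images form a $K$-chain $\mu_0,\dots,\mu_m$ of depth $1/j$ in $Y_{i_j}$, where we suppress the dependence on $j$.

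Put $\rho_0=\mu_0$, and apply Lemma \ref{extract} with $\varepsilon=1/4K$ to get $\rho_1,\dots,\rho_m$. Then $\|\rho_m\|_\infty\to0$ as $j\to\infty$, and
$$c_l:=\langle\sqrt{\rho_l},\sqrt{\rho_{l-1}}\rangle\ge\sum_x\min\{\rho_l(x),\rho_{l-1}(x)\}\ge\tfrac14\big(\tfrac1K-2\varepsilon\big)=\tfrac1{8K}.$$
Let $E_{l,l'}$ be matrix units on $\HH_0$. By Lemma \ref{proj} the partial isometry
$$\bigoplus_j\sum_{l=1}^mc_l^{-1}P_{\rho_l}P_{\rho_{l-1}}\otimes E_{l,l-1}$$
belongs to $C^*(Y)$. Its source and range projections are $\bigoplus_j\sum_lP_{\rho_l}\otimes E_{l,l}$, with $0\le l<m$ and $0<l\le m$ respectively. Cancelling the common terms in $K_0(C^*(Y))$ gives
$$\Big[\bigoplus_jP_{\rho_m}\otimes E_{m,m}\Big]=\Big[\bigoplus_jP_{\rho_0}\otimes E_{0,0}\Big].$$
The projection on the left is a non-compact ghost. The one on the right has propagation $0$, so it defines a constant path in the localization algebra and its class is in the image of the assembly map.
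\end{proof}

\subsection{Surjectivity of the assembly map}
We can now put the two parts together.

\begin{restated}
Let $G$ be a residually finite group of type $F_{n+1}$ without expander chains. If $\Delta_n$ has a spectral gap in $\MM_{k_n}(C^*_\NN(G))$ and the coarse assembly map of $Y$ is rationally surjective in degree $0$, then (a) and (b) hold.
\end{restated}
\begin{proof}
Every class in $K_0(C^*(Y))$ has a non-zero multiple in the image of the assembly map. By Theorem \ref{ghost}, all ghost projections in $C^*(Y)$ are therefore compact. By Corollary \ref{ghostexp}, $Y$ does not weakly contain an expander. Now apply Theorem \ref{noexp}.
\end{proof}

\section{Final remarks}

\begin{question}
Is there a finitely generated residually finite group with expander chains?
\end{question}

A negative answer would make Theorem \ref{main} unconditional. Chains do occur in coarse unions of finite graphs, and there they can cancel the obstruction completely. Let $X_j$, $j\ge0$, be the Cayley graphs of $\operatorname{SL}_3(\mathbb Z/2^j)$ for a fixed generating set of $\operatorname{SL}_3(\mathbb Z)$. Form a graph $\Theta_i$ from $X_0,\dots,X_i$ by joining each vertex of $X_j$ to its image in $X_{j-1}$. The space $\coprod\Theta_i$ has bounded degree and contains the expander $(X_i)$. Pushing down one level at a time is a coarse homotopy onto a sparse set of points. By homotopy invariance \cite{HR}, $\coprod\Theta_i$ satisfies the coarse Baum-Connes conjecture. (A similar layered graph is used in \cite{Ni} for a different purpose.) So an unconditional proof along our lines would have to use that the $Y_i$ are Cayley graphs.

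\begin{remark}[Partial projections and idempotents]\normalfont
Assume that $Y$ does not weakly contain an expander. As shown above, this follows from rational surjectivity when $G$ has no expander chains. If only $d_n^*d_n$ has a spectral gap, Proposition \ref{rank} applies to the projection onto the $n$-cocycles. For $H$ as in that proposition, counting dimensions gives
$$\sum_{j\le n}(-1)^j\beta^j(H)=\sum_{j\le n}(-1)^j\beta^j_{(2)}(H).$$
If $G$ is torsion-free, the same proposition shows that $\tau$ is integer valued on $K_0(C^*_\NN(G))$, and that $C^*_\NN(G)$ has no projections other than $0$ and $1$.
\end{remark}

\begin{remark}[Ghost projections]\normalfont
The measures in the proof of Corollary \ref{ghostexp} were obtained without using the group or the graph structure. So on any coarse union of finite spaces with bounded geometry, a non-compact ghost projection yields measures of bounded spread with atoms tending to $0$. By \eqref{conc} these form a ghostly sequence of measured asymptotic expanders in the sense of \cite{LSZ}. Hence conditions (D) and (E) in the introduction of \cite{LSZ} are equivalent, which was left open there.

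We do not decide whether the coarse Baum-Connes conjecture can fail for a space with no weakly embedded expander. Among box spaces, such a failure cannot be detected by a ghost projection or by the comparison of Betti numbers in \cite{LNP}.
\end{remark}

\end{document}
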